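\documentclass[11pt,notitlepage]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\newtheorem{rem}[df]{Remark}
\newtheorem{sett}[df]{Setting}
\theoremstyle{plain}
\newtheorem{thm}[df]{Theorem}
\newtheorem{pp}[df]{Proposition}
\newtheorem{lm}[df]{Lemma}
\newtheorem{que}[df]{Question}
\numberwithin{equation}{section}

\newcommand{\fk}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\scr}{\mathscr}
\newcommand{\wtd}{\widetilde}
\newcommand{\Vbb}{\mathbb V}
\newcommand{\Sbb}{\mathbb S}
\newcommand{\Fbb}{\mathbb F}
\newcommand{\Pbb}{\mathbb P}
\newcommand{\Mbb}{\mathbb M}
\newcommand{\Cbb}{\mathbb C}
\newcommand{\Nbb}{\mathbb N}
\newcommand{\Zbb}{\mathbb Z}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Hom}{\operatorname{Hom}}
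\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\fx}{\mathfrak X}
\newcommand{\eps}{\varepsilon}

\title{Conformal Blocks of $C_2$-cofinite Vertex Operator Algebras and Unipotent Fundamental Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\sloppy
\setcounter{section}{-1}
\maketitle

\begin{abstract}
We study which representations of mapping class groups occur in the conformal blocks of $\Nbb$-graded $C_2$-cofinite vertex operator algebras (VOAs). For each $m\geq2$ we construct such a VOA $\Vbb_m$ and prove a Riemann--Hilbert theorem for it. In every genus, its sheaf of coinvariants maps onto the ring of functions on a representation variety of the fundamental group, twisted by a line bundle, and the connection defined by the conformal vector becomes the isomonodromy connection. The structure group is a nilpotent supergroup over a Grassmann algebra whose coordinates are all odd. This makes $\Vbb_m$ $C_2$-cofinite, and also non-simple.

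It follows that every representation which depends algebraically on the action on a nilpotent quotient of the fundamental group is a subquotient of a space of conformal blocks. This includes all unipotent representations of pure braid groups. In genus $g\geq 3d$ it includes all $(d+1)$-step extensions of algebraic representations of $\mathrm{Sp}_{2g}$. Every term of the Johnson filtration is the kernel of the action on an invariant space of conformal blocks.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Vbb=\bigoplus_{n\in\Nbb}\Vbb(n)$ be a $C_2$-cofinite VOA. Gui and Zhang \cite{GZ1,GZ2,GZ3} showed that the conformal blocks of $\Vbb$ form vector bundles with connections over families of pointed compact Riemann surfaces, and that they satisfy a sewing-factorization theorem. Their theory requires neither rationality nor simplicity. It attaches to $\Vbb$ projective representations of all mapping class groups, which leads to the following question.

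\begin{que}\label{que}
Which representations of mapping class groups occur in the conformal blocks of $C_2$-cofinite VOAs?
\end{que}

We show that the answer includes all the representations that come from the unipotent fundamental group of the surface.

\subsection{What is known about the monodromy}

The conformal blocks of a strongly rational VOA are those of a modular fusion category \cite{DW}, and the resulting representations are semisimple \cite{God}. However, much of the theory of mapping class groups concerns non-split extensions. Examples are the Johnson homomorphisms \cite{Joh}, Hain's relative completion \cite{Hai}, and the finite type invariants of braids.

Less is known in the irrational case. If $\Vbb$ is simple and self-dual, its module category is a possibly non-semisimple modular category \cite{McR}. For the representations attached to such categories, M\"uller and Woike \cite{MW} decide when the Torelli group and the Johnson kernel act trivially. For the small quantum group of $\fk{sl}_2$, De Renzi and Martel \cite{DRM} describe the representations by twisted homology of configuration spaces. The Johnson filtration itself has been found in the untwisted homology of configuration spaces \cite{Mor}, and its first terms are related to reductions of quantum representations modulo primes \cite{DS}. We know of no earlier $C_2$-cofinite VOA whose conformal blocks were shown to contain the first Johnson homomorphism.

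\subsection{A Riemann--Hilbert theorem for conformal blocks}\label{introRH}

Fix $m\geq 2$ and put $r=m(m-1)/2$. Let $\Lambda$ be the Grassmann algebra on odd generators $\theta_1,\dots,\theta_m$, and let $\Theta=\mathrm{diag}(\theta_1,\dots,\theta_m)$. For a supercommutative $\Lambda$-algebra $R$, let $\fk n(R)$ be the set of strictly upper triangular $m\times m$ matrices whose entries are \emph{odd} elements of $R$. The formula
\begin{align}
X\star X'=X\Theta X'
\end{align}
defines an associative product on $\fk n(R)$ in which every product of $m$ elements vanishes. After adjoining a unit $e$, we obtain a nilpotent group
\begin{align*}
N(R)=e+\fk n(R).
\end{align*}

Let $\Pi$ be a free group with basis $\alpha_1,\dots,\alpha_k$. The functor $R\mapsto\Hom(\Pi,N(R))$ is represented by a $\Lambda$-algebra $\mc F_m(\Pi)$, the \textbf{ring of functions on the representation variety}. Write the universal homomorphism as $\alpha\mapsto e+X(\alpha)$. Then $\mc F_m(\Pi)$ is the Grassmann algebra on the $\theta_j$ and the entries $X_{ab}(\alpha_s)$, so that
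\begin{align}
\dim\mc F_m(\Pi)=2^{m+rk}.
\end{align}
An automorphism $\varphi$ of $\Pi$ acts on $\mc F_m(\Pi)$ by $X_{ab}(\alpha)\mapsto X_{ab}(\varphi(\alpha))$.

Let $n\geq1$, and let
\begin{align*}
\fx=(\mc C\to\mc B\,|\,x_0,\dots,x_n;\eta_0,\dots,\eta_n)
\end{align*}
be a family of connected $(n+1)$-pointed compact Riemann surfaces of genus $g$ with local coordinates. The groups
\begin{align*}
\Pi_b=\pi_1\big(\mc C_b-\{x_1(b),\dots,x_n(b)\},\,x_0(b)\big)
\end{align*}
are free of rank $k=2g+n-1$. The algebras $\mc F_m(\Pi_b)$ form a local system $\underline{\mc F}_m$ on $\mc B$. We call its flat connection the \textbf{isomonodromy connection}. The main result of this paper is the following.

\begin{thm}[\textbf{Riemann--Hilbert theorem}]\label{RH}
There is an $\Nbb$-graded $C_2$-cofinite VOA $\Vbb_m$ of central charge $-2r$, and for each $n\geq1$ a grading-restricted $\Vbb_m^{\otimes(n+1)}$-module $\Mbb_n$, with the following property. For every family $\fx$ as above, there are a canonical line bundle $\scr L$ on $\mc B$ and a canonical surjection from the sheaf of coinvariants
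\begin{align}\label{RHmap}
\scr T_\fx(\Mbb_n)\twoheadrightarrow\underline{\mc F}_m\otimes_\Cbb\scr L.
\end{align}
It intertwines the connection of $\scr T_\fx(\Mbb_n)$ with the tensor product of the isomonodromy connection and a connection on $\scr L$.
\end{thm}

The VOA $\Vbb_m$ is the even part of an affine vertex superalgebra. The right-hand side of \eqref{RHmap} is the full sheaf of coinvariants of the corresponding affine Lie superalgebra.

\subsection{Universality}\label{introuniv}

Let $\Sigma$ be a compact connected oriented surface of genus $g$ with $n\geq1$ boundary components. Let $\Gamma(\Sigma)$ be its mapping class group relative to the boundary, and let $\Pi=\pi_1(\Sigma)$ with base point on $\partial\Sigma$. Let $\Pi=\Pi_1\supset\Pi_2\supset\cdots$ be the lower central series, and let $J\subset\Cbb\Pi$ be the augmentation ideal.

\begin{df}
A finite-dimensional representation of $\Gamma(\Sigma)$ is of \textbf{Johnson type} if, for some $m$, it is the pullback of an algebraic representation of the Zariski closure $G_m$ of the image of $\Gamma(\Sigma)$ in $\mathrm{GL}(J/J^m)$.
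\end{df}

Attach a pair of pants to the boundary component that contains the base point. Then cap every boundary component with a marked disc, and call the centers of the two discs on the pair of pants $x_0$ and $x_n$. A choice of complex structure and local coordinates gives an $(n+1)$-pointed surface $\fx$. The group $\Pi_b$ of $\fx$ is $\Gamma(\Sigma)$-equivariantly isomorphic to $\Pi$. By Thm. \ref{RH}, the space of conformal blocks $\scr T^*_\fx(\Mbb_n)$ has a monodromy-invariant subspace on which the projective action of $\Gamma(\Sigma)$ is given by the linear representation $\mc F_m(\Pi)^*$. We say that a representation \textbf{occurs in the conformal blocks of $\Vbb_m$} if it is a subquotient of this subspace.

\begin{thm}[\textbf{Universality}]\label{univ}
Every representation of Johnson type occurs in the conformal blocks of $\Vbb_m$ for some $m$. In particular, this holds for:
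\begin{enumerate}[label=(\alph*)]
\item every finite-dimensional unipotent representation of a pure braid group, where $\Sigma$ is a disc with holes;
\item every finite-dimensional representation that has a filtration with $d+1$ graded pieces, each pulled back from an algebraic representation of $\mathrm{Sp}_{2g}(\Cbb)$, where $\Sigma$ has one boundary component and $g\geq3d\geq3$.
\end{enumerate}
\end{thm}

\begin{thm}\label{kernel}
The kernel of the action of $\Gamma(\Sigma)$ on $\mc F_m(\Pi)^*\subset\scr T^*_\fx(\Mbb_n)$, whether linear or projective, is the kernel of $\Gamma(\Sigma)\to\Aut(\Pi/\Pi_m)$. If $n=1$, this is the $(m-1)$-st term of the Johnson filtration.
\end{thm}

For $m=2$ one recovers the symplectic fermions and the exterior algebra of $H_1(\Sigma)$. The first Johnson homomorphism appears for $m=3$, at central charge $-6$.

\subsection{The construction}

The affine vertex algebra of a nonzero Lie algebra is not $C_2$-cofinite. This obstacle disappears for a Lie superalgebra that is purely odd. Over $\Cbb$, such a superalgebra must be abelian. Over $\Lambda$ it need not be, because the structure constants can be odd. We use the affine vertex superalgebra of the cotangent Lie superalgebra $T^*\fk n$, realized inside free fermions.

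Half of its currents supercommute with each other, and on coinvariants they behave as the entries of a meromorphic $N$-connection on the surface. The holonomy of this operator-valued connection defines an action of $\mc F_m(\Pi)$. We prove that the action is horizontal and that the coinvariants form a free module of rank one. A grading then singles out a generator up to a scalar.

\begin{rem}
Several ideas behind this construction are known. Lie algebras with odd structure constants underlie the approach of Kontsevich \cite{Kon} and Kapranov \cite{Kap} to Rozansky--Witten invariants. Our free field formulas are an odd version of those for chiral differential operators on a group \cite{AG}. Affine algebras of cotangent Lie algebras appear as boundary algebras of three-dimensional gauge theories \cite{CG}, where a relation with flat connections is expected. The classical limit of the Sugawara connection is related to isomonodromy in \cite{BZF}. What is new here is the use of odd structure constants to obtain $C_2$-cofinite VOAs, the exact computation of the monodromy in all genera, and the resulting universality.
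\end{rem}

\begin{rem}
Our results give a lower bound for Question \ref{que}, not a classification. The VOAs $\Vbb_m$ satisfy the hypotheses of \cite{GZ1,GZ2,GZ3}, but they are not simple, since $\Vbb_m(0)$ is the even part of $\Lambda$. We do not know whether Thm. \ref{univ} holds with simple VOAs. The bound $g\geq3d$ in part (b) comes from a theorem of Naef and Willwacher (Thm. \ref{NW}) and is used nowhere else.
\end{rem}

In Ch. \ref{ch1} we construct $\Vbb_m$ and $\Mbb_n$. In Ch. \ref{ch2} we study the coinvariants of the affine Lie superalgebra. Thm. \ref{RH} is proved in Ch. \ref{ch3}, and Thm. \ref{univ} and \ref{kernel} are proved in Ch. \ref{ch4}.

\subsection{Notations}

\begin{itemize}
\item Brackets of operators are supercommutators. Tensor products and $\Lambda$-linearity follow the Koszul sign rule.
\item $\Lambda_+$ is the nilpotent ideal generated by $\theta_1,\dots,\theta_m$.
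\item We write $v(z)$ for the vertex operator $Y(v,z)$. If $a$ has weight $1$ and $f$ is a Laurent series, then $a(f)=\Res_{z=0}f(z)a(z)dz$ and $a_p=a(z^p)$. For the conformal vector $\mathbf c$ we write $L(h)=\Res_{z=0}h(z)\mathbf c(z)dz$, and $L_0=L(z)$.
\item We use the PBW theorem for Lie superalgebras that are free over $\Lambda$, cf. \cite[Sec. 1.3.7]{DM}.
\end{itemize}

\section{The VOAs $\Vbb_m$ and their modules}\label{ch1}

\subsection{Free fermions and currents}

Let $\Fbb$ be the tensor product of $\Lambda$ with $r$ copies of the fermionic $bc$ system. Its odd generators are $\gamma_{ab}$ of weight $0$ and $\beta_{ba}$ of weight $1$, for $1\leq a<b\leq m$. Their only singular operator products are
\begin{align*}
\beta_{ba}(z)\gamma_{ab}(w)\sim(z-w)^{-1}.
\end{align*}
As a $\Lambda$-module, $\Fbb$ is the free supercommutative algebra on the derivatives of these generators. The vector $\mathbf c=\sum_{a<b}\partial\gamma_{ab}\,\beta_{ba}$ is conformal, with central charge $-2r$.

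Let $\gamma$ be the strictly upper triangular matrix $(\gamma_{ab})$. The matrix $G=1+\gamma\Theta$ is unipotent and has even entries. For $j<l$, define odd vectors of weight $1$ by
\begin{align}\label{AB}
A_{jl}=(G^{-1}\partial\gamma)_{jl},\qquad B_{lj}=\sum_{i\leq j}G_{ij}\beta_{li}=\beta_{lj}+\sum_{i<j}\gamma_{ij}\theta_j\beta_{li}.
\end{align}
If $R$ is a supercommutative $\Lambda$-algebra and $\xi\in\fk n(R((z)))$, we have an even operator
\begin{align*}
B(\xi)=\sum_{j<l}\Res_{z=0}\xi_{jl}(z)B_{lj}(z)dz\qquad\text{on }R\otimes_\Lambda\Fbb.
\end{align*}

\begin{pp}\label{currents}
The entries of $\gamma(z)$ and $A(z)$ mutually supercommute, and
\begin{subequations}
\begin{gather}
\partial\gamma=(e+\gamma)\star A,\label{ode}\\
[B(\xi),\gamma(z)]=(e+\gamma(z))\star\xi(z),\label{g1}\\
[B(\xi),A(z)]=\partial\xi(z)+A(z)\star\xi(z)-\xi(z)\star A(z),\label{g2}\\
[B(\xi),B(\xi')]=B(\xi\star\xi'-\xi'\star\xi).\label{g3}
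\end{gather}
\end{subequations}
The vectors $A_{jl}$ and $B_{lj}$ are primary, and
\begin{align}\label{sug}
\mathbf c=\sum_{j<l}(A_{jl})_{-1}B_{lj}.
\end{align}
\end{pp}

\begin{proof}
The first assertion and \eqref{ode} follow from the definition of $A$. We have $B(\xi)=\sum_{i<l}\Res(G\xi)_{il}(z)\beta_{li}(z)dz$ and $G\xi=(e+\gamma)\star\xi$, which gives \eqref{g1}. Applying the even derivation $[B(\xi),-]$ to \eqref{ode} gives \eqref{g2}.

We compute \eqref{g3} by Wick's theorem. The single contractions give the bracket of the vector fields \eqref{g1}, which is the right-hand side. A double contraction of $\gamma_{ij}\beta_{li}$ with $\gamma_{i'j'}\beta_{l'i'}$ would require $j=l'$ and $j'=l$. This is impossible because $j<l$ and $j'<l'$. Likewise, $\mathbf c$ has no double contraction with $A_{jl}$, which contains no $\beta$, or with $\gamma_{ij}\beta_{li}$, because $j\neq l$. So $A_{jl}$ and $B_{lj}$ are primary.

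The vector $A_{jl}-\partial\gamma_{jl}$ involves only those $\gamma_{ab}$ with $j\leq a<b\leq l$ and $(a,b)\neq(j,l)$. None of them contracts with a $\beta_{li}$ with $i\leq j$. Also, $(\partial\gamma_{jl})_{-1}$ is multiplication by $\partial\gamma_{jl}$. Hence $(A_{jl})_{-1}B_{lj}$ is the supercommutative product $A_{jl}B_{lj}$. Summing over $j<l$ gives $\sum_{i<l}(GA)_{il}\beta_{li}=\mathbf c$.
\end{proof}

Let $\fk a$ and $\fk b$ be the free $\Lambda$-modules spanned by the $A_{jl}$ and the $B_{lj}$ respectively, and let $\fk g=\fk a\oplus\fk b$. By Prop. \ref{currents}, $\fk g$ is a Lie superalgebra over $\Lambda$ with an invariant form $(\cdot,\cdot)$, and
\begin{align}\label{affine}
[a(f_1),a'(f_2)]=[a,a'](f_1f_2)+(a,a')\Res_{z=0}f_2\,df_1\qquad(a,a'\in\fk g).
\end{align}
Here $\fk a$ is an isotropic abelian ideal and $\fk b$ is an isotropic subalgebra. Let $\widehat{\fk g}$ be the central extension of $\fk g((z))$ defined by \eqref{affine}. Its central element always acts as $1$. Since $\gamma_{ab}$ and the elements $a\in\fk g$ are primary, we have
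\begin{align}\label{vir}
[L(h),\gamma(z)]=h\partial\gamma(z),\qquad[L(h),a(z)]=\partial(h\,a(z)),\qquad[L(h),a(f)]=-a(h\partial f).
\end{align}

Modulo $\Lambda_+$ we have $A_{jl}=\partial\gamma_{jl}$ and $B_{lj}=\beta_{lj}$. These generate $r$ pairs of symplectic fermions, whose only nonzero brackets are
\begin{align}\label{SF}
[B_{lj}(f_1),A_{jl}(f_2)]=\Res_{z=0}f_2\,df_1.
\end{align}

\subsection{$\Vbb_m$ is $C_2$-cofinite}

\begin{df}
Let $\Sbb\subset\Fbb$ be the vertex subalgebra generated by $\Lambda$ and $\fk g$. It contains $\mathbf c$ by \eqref{sug}. We define $\Vbb_m$ to be the even part of $\Sbb$, where the parity of $\Lambda$ is included in the parity of $\Sbb$.
\end{df}

Thus $\Vbb_m$ is an $\Nbb$-graded VOA over $\Cbb$ with finite-dimensional weight spaces. The cocycle in \eqref{affine} vanishes on $\fk g[[z]]$ and on its subalgebras
\begin{align*}
\fk p_0=\fk a[[z]]\oplus z\fk b[[z]],\qquad\fk p_1=z\fk a[[z]]\oplus\fk b[[z]].
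\end{align*}
For any of these three subalgebras $\fk p$, let $\Ind_{\fk p}\Lambda$ be the $\widehat{\fk g}$-module induced from the trivial $\fk p$-module $\Lambda$.

\begin{lm}\label{induced}
We have $\Sbb\simeq\Ind_{\fk g[[z]]}\Lambda$ and $\Fbb\simeq\Ind_{\fk p_0}\Lambda$. The generators correspond to $\mathbf 1$ and to $\prod_{a<b}\gamma_{ab}$ respectively.
\end{lm}

\begin{proof}
The vector $\prod\gamma_{ab}$ is killed by $z\fk b[[z]]$ because it has weight $0$, and by $\fk a[[z]]$ because $A$ and $\gamma$ supercommute. So both induced modules map to $\Fbb$. In each weight, these are maps between free $\Lambda$-modules of finite rank. Modulo $\Lambda_+$, the first map is the inclusion of the symplectic fermions into the $bc$ system. The second is bijective modulo $\Lambda_+$, since the zero modes of the $\beta_{ba}$ generate the weight $0$ subspace from $\prod\gamma_{ab}$. By Nakayama's lemma, the first map is injective and the second is bijective. The image of the first map is $\Sbb$.
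\end{proof}

\begin{pp}\label{C2}
$\Vbb_m$ is $C_2$-cofinite.
\end{pp}

\begin{proof}
Let $SF=SF^+\oplus SF^-$ be the superalgebra of $r$ pairs of symplectic fermions, decomposed by parity. Abe \cite{Abe} proved that $SF^+$ is $C_2$-cofinite and that $SF^-$ is an irreducible $SF^+$-module. Irreducible modules of a $C_2$-cofinite VOA of CFT type are $C_2$-cofinite \cite{ABD}. So both $SF^\pm$ are $C_2$-cofinite $SF^+$-modules.

The ideals $I_j=\Vbb_m\cap\Lambda_+^j\Sbb$ form a finite filtration of $\Vbb_m$. By Lem. \ref{induced}, we have $\Vbb_m/I_1\simeq SF^+$, and each $I_j/I_{j+1}$ is a finite direct sum of copies of $SF^+$ or of $SF^-$. An extension of $C_2$-cofinite modules is $C_2$-cofinite. Hence $\Vbb_m$ is $C_2$-cofinite as a module over itself.
\end{proof}

\subsection{The modules $\Mbb_n$}\label{modules}

Let $\Pbb=\Ind_{\fk p_1}\Lambda$. By Lem. \ref{induced}, $\Sbb$ is the universal affine vertex superalgebra of $\fk g$, so $\Pbb$ is an $\Sbb$-module. By \eqref{sug}, $L_0$ acts on the generator of $\Pbb$ as $-\sum_{j<l}[(B_{lj})_0,(A_{jl})_0]$. This operator is zero by \eqref{g2} and triangularity. So $L_0$ is diagonalizable on $\Pbb$, with eigenvalues in $\Nbb$ and finite-dimensional eigenspaces.

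\begin{df}
Let $\Mbb_n=\Fbb\otimes_\Lambda\Pbb\otimes_\Lambda\cdots\otimes_\Lambda\Pbb$, with $n$ factors $\Pbb$. Let $w_0\in\Mbb_n$ be the tensor product of the generators.
\end{df}

As a quotient of the corresponding tensor product over $\Cbb$, $\Mbb_n$ is a grading-restricted $\Vbb_m^{\otimes(n+1)}$-module. We number the factors $0,\dots,n$ and indicate them by superscripts. The field $\gamma(z)$ acts on the factor numbered $0$.

Besides the weight, we need a second grading, called the \textbf{charge}:
\begin{align}\label{charge}
\mathrm{ch}(\theta_j)=1,\qquad\mathrm{ch}(\gamma_{ab})=-\mathrm{ch}(\beta_{ba})=2(b-a)-1.
\end{align}
If the $(a,b)$ entries of two matrices have charge $2(b-a)-1$ for all $a<b$, then the same holds for their $\star$-product. It follows that $A_{ab}$ has the charge of $\gamma_{ab}$. By \eqref{AB}, $B_{ba}$ has the charge of $\beta_{ba}$. The vector $\mathbf c$ has charge $0$. We grade $\Mbb_n$ by giving $w_0$ charge $0$.

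\section{Coinvariants of the affine Lie superalgebra}\label{ch2}

All our constructions are canonical and local on the base. So we work in the following setting in Ch. \ref{ch2} and \ref{ch3}.

\begin{sett}\label{setting}
Let $\fx$ be as in Sec. \ref{introRH}, where $\mc B$ is a point or a polydisc that we may shrink. Write $\Mbb=\Mbb_n$, $K=\mc O(\mc B)$, and
\begin{gather*}
D=x_1+\cdots+x_n,\qquad S=x_0+D,\qquad\mc K=\bigoplus_{i=0}^nK((z)),\\
\mc O_\out=H^0(\mc C,\mc O_{\mc C}(\bullet S)),\qquad\Omega_\out=H^0(\mc C,\omega_{\mc C/\mc B}(\bullet S)),
\end{gather*}
where $\bullet S$ allows poles of any finite order along $S$. Laurent expansion in the coordinates $z=\eta_i$ embeds $\mc O_\out$ into $\mc K$. For $u=(u_i)\in\mc K$ and $a\in\fk g$, put $a(u)=\sum_ia^{(i)}(u_i)$. Put $\fk g_\out=\fk g\otimes\mc O_\out$, and define $\fk a_\out$ and $\fk b_\out$ similarly. We identify all the groups $\Pi_b$ with one group $\Pi$ of rank $k=2g+n-1$.
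\end{sett}

\subsection{The module $E$ is free of rank $2^{m+rk}$}

By the residue theorem, $\fk g_\out$ acts on $\Mbb\otimes K$ without central term. Define
\begin{align}
E=(\Mbb\otimes K)/\fk g_\out(\Mbb\otimes K).
\end{align}
This is a $(K\otimes\Lambda)$-module graded by charge. Its fiber $E_b$ at $b\in\mc B$ is the corresponding space for the single surface $\fx_b$, because $\mc O_\out$ restricts onto its analogue on $\mc C_b$. Let
\begin{align*}
\mc K_{\fk a}=K[[z]]\oplus\bigoplus_{i=1}^nzK[[z]],\qquad\mc K_{\fk b}=zK[[z]]\oplus\bigoplus_{i=1}^nK[[z]].
\end{align*}
The vector $w_0$ is killed by $\fk a\otimes\mc K_{\fk a}$ and by $\fk b\otimes\mc K_{\fk b}$. The sheaves $\mc O(-D)$ and $\mc O(-x_0)$ have no nonzero sections on any fiber. So $\mc O_\out\cap\mc K_{\fk a}=\mc O_\out\cap\mc K_{\fk b}=0$, and the modules
\begin{align}\label{H1}
\mc K/(\mc O_\out+\mc K_{\fk a})=H^1(\mc C,\mc O(-D)),\qquad\mc K/(\mc O_\out+\mc K_{\fk b})=H^1(\mc C,\mc O(-x_0))
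\end{align}
are free of ranks $g+n-1$ and $g$ respectively.

\begin{pp}\label{PBW}
Let $u_{g+1},\dots,u_k\in\mc K$ and $v_1,\dots,v_g\in\mc K$ represent bases of the two modules \eqref{H1}. Then $E$ is a free $(K\otimes\Lambda)$-module. A basis is obtained by applying to $w_0$ the square-free ordered monomials in the $rk$ operators $A_{ab}(u_j)$ and $B_{ba}(v_j)$, with the $A$'s on the left. In particular, $E$ has rank $2^{m+rk}$ over $K$.
\end{pp}

\begin{proof}
First let $\mc B$ be a point. By Lem. \ref{induced}, $\Mbb$ is induced from the trivial module of $\fk p=(\fk a\otimes\mc K_{\fk a})\oplus(\fk b\otimes\mc K_{\fk b})$. The $\Lambda$-module $\fk g\otimes\mc K$ is the direct sum of $\fk g_\out$, the span of the $rk$ odd elements in the statement, and $\fk p$. By the PBW theorem, the stated vectors form a basis of $\Mbb$ over $U(\fk g_\out)$. This proves the claim.

For general $\mc B$, the same decomposition and reordering show that the stated vectors generate $E$. The coefficients of any relation among them vanish at every $b\in\mc B$, and so they are zero.
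\end{proof}

\subsection{$E$ is a quotient of the coinvariants of $\Vbb_m$}

Recall from \cite{GZ1} that $\scr T_\fx(\Mbb)$ is the quotient of $\Mbb\otimes\mc O_{\mc B}$ by the residue action of the sections of $\scr V_\fx\otimes\omega_{\mc C/\mc B}(\bullet S)$, where $\scr V_\fx$ is the sheaf of VOAs associated to $\Vbb_m$. The next proof is the usual propagation argument (cf. \cite[Ch. 9]{FB}), carried out over $\Lambda$.

\begin{pp}\label{quotient}
The projection $\Mbb\otimes\mc O_{\mc B}\to E\otimes_K\mc O_{\mc B}$ factors through $\scr T_\fx(\Mbb)$.
\end{pp}

\begin{proof}
Since $E$ is free, we may assume that $\mc B$ is a point. Write $C=\mc C$.

Step 1. Let $p\in C-S$. Choose a coordinate $\zeta$ near $p$, put $z=\zeta(p)$, and place $\Sbb$ at $p$ using $\zeta-z$. Let $\mc O_\out(\bullet p)$ consist of the meromorphic functions with poles in $S\cup\{p\}$. Every principal part at $p$ is attained by such a function. So by Lem. \ref{induced} and the PBW theorem, the $\fk g\otimes\mc O_\out(\bullet p)$-module $\Sbb\otimes_\Lambda\Mbb$ is induced from the $\fk g_\out$-module $\mathbf 1\otimes\Mbb$. Its coinvariants are therefore $E$.

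Let $\langle v,w\rangle_p\in E$ be the class of $v\otimes w$. Let $a\in\fk g$, and let $f\in\mc O_\out(\bullet p)$ have expansion $(\zeta-z)^{-l}+\sum_{j\geq0}f_j\cdot(\zeta-z)^j$ at $p$, where $l\geq1$. For homogeneous $a$ and $v$ we have
\begin{align}\label{rec}
\langle a_{-l}v,w\rangle_p=-\sum_{j\geq0}f_j\langle a_jv,w\rangle_p-(-1)^{|a||v|}\langle v,a(f)w\rangle_p.
\end{align}
This recursion on the weight determines $\langle\cdot,\cdot\rangle_p$.

Since $H^1(C,\mc O(\ell S))=0$ for large $\ell$, we can choose $f$ to depend holomorphically on $z$, with poles of bounded order along $S$. Hence $\langle v,w\rangle_p$ is holomorphic in $p$. The elements of $\fk g$ are primary of weight $1$, so a change of coordinate operator on $\Sbb$ fixes $\mathbf 1$ and transforms $a(f)$ by re-expanding $f$. Therefore $\langle\cdot,w\rangle$ defines a holomorphic $E$-valued functional on $\scr V_\fx|_{C-S}$.

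Step 2. We claim that, in the coordinate $\zeta=\eta_i$, the function $\langle v,w\rangle_p$ is meromorphic at $z=0$, and that its expansion is the class of $v^{(i)}(z)w$ in $E((z))$.

For $z$ in a full neighborhood of $0$, choose $f=f(\cdot,z)$ so that $f-(\zeta-z)^{-l}$ is holomorphic in $(\zeta,z)$ near $(0,0)$, except for a pole along $\zeta=0$. Let $f_>$ and $f_<$ be the expansions of $f$ for $|\zeta|>|z|$ and $|\zeta|<|z|$. The Jacobi identity gives
\begin{align*}
\Big(a_{-l}v+\sum_{j\geq0}f_ja_jv\Big)^{(i)}(z)\,w=a^{(i)}(f_>)v^{(i)}(z)w-(-1)^{|a||v|}v^{(i)}(z)a^{(i)}(f_<)w.
\end{align*}
The Taylor coefficients of $f$ in $z$ lie in $\mc O_\out$. So, modulo $\fk g_\out\Mbb$, we may replace $a^{(i)}(f_>)$ by $-\sum_{i'\neq i}a^{(i')}(f)$, which supercommutes with $v^{(i)}(z)$. Thus the classes of $v^{(i)}(z)w$ satisfy the Laurent expansion of \eqref{rec}. The claim follows by induction on the weight of $v$.

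Step 3. Let $\sigma\in H^0(C,\scr V_\fx\otimes\omega_C(\bullet S))$. By Steps 1 and 2, $\langle\sigma,w\rangle$ is an $E$-valued meromorphic $1$-form, and the sum of its residues is the class of $\sigma\cdot w$. This sum is zero.
\end{proof}

\subsection{The connection}\label{connection}

Let $\fk y$ be a vector field on $\mc B$. Choose a lift $\wtd{\fk y}$ to $\mc C$ with poles only along $S$. In the coordinates $(\eta_i,b)$ near $x_i$, write $\wtd{\fk y}=\fk y+h_i\partial_{\eta_i}$. The connection on $\scr T_\fx(\Mbb)$ is induced by the operator
\begin{align}\label{nabla}
\nabla_{\fk y}=\fk y-\sum_{i=0}^nL^{(i)}(h_i)\qquad\text{on }\Mbb\otimes K.
\end{align}
A different lift changes it by a scalar; see \cite[Ch. 17]{FB} and \cite{GZ2}. By \eqref{vir},
\begin{align}\label{nablaa}
[\nabla_{\fk y},a(F)]=a(\wtd{\fk y}F)\qquad(a\in\fk g,\ F\in\mc O_\out).
\end{align}
So $\nabla_{\fk y}$ descends to $E$, and the surjection of Prop. \ref{quotient} is horizontal. Since $\mathbf c$ has charge $0$, the operator $\nabla_{\fk y}$ preserves the charge.

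\section{Holonomy operators}\label{ch3}

\subsection{The action of $\mc F_m(\Pi)$ on field systems}

Let $\wtd{\mc C}$ be the universal cover of $\mc C-S$. We call the components of the preimage of a punctured tubular neighborhood of $x_0$ the \textbf{cusps}. Fix one cusp and a branch of $\log\eta_0$ on it. Let $\mc H$ (resp. $\mc H^1$) consist of the holomorphic functions (resp. relative $1$-forms) on $\wtd{\mc C}$ which, on each cusp, are polynomials in $\log\eta_0$ with coefficients meromorphic along $x_0$. The deck group acts on both spaces.

Expansion at the fixed cusp gives a map $\mc H\to K((z))[\log z]$. We call the coefficient of $z^0(\log z)^0$ the \textbf{constant term}. The fibers of $\wtd{\mc C}\to\mc B$ are simply connected, so each element of $\mc H^1$ has a unique primitive in $\mc H$ with constant term $0$. In other words,
\begin{align}\label{split}
(\text{constant term},\,d):\mc H\xrightarrow{\ \simeq\ }K\oplus\mc H^1.
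\end{align}
This remains an isomorphism after tensoring with any $K$-algebra $R$. Similarly, an element of $R((z))[\log z]$ is determined by its derivative and its constant term.

\begin{df}
Let $R$ be a supercommutative $(K\otimes\Lambda)$-algebra. An \textbf{$R$-point} is a tuple $(\gamma,A^{(0)},\dots,A^{(n)})$ of elements of $\fk n(R((z)))$ satisfying
\begin{align}\label{point}
\partial\gamma=(e+\gamma)\star A^{(0)},\qquad\sum_{i=0}^n\Res_{z=0}F_i(z)A^{(i)}(z)dz=0\quad\text{for all }F\in\mc O_\out.
\end{align}
\end{df}

\begin{lm}\label{hol}
Given an $R$-point, there is a unique $\mathsf A\in\fk n(R)\otimes_K\Omega_\out$ whose expansions are the $A^{(i)}dz$. There is a unique $\Phi\in N(R\otimes_K\mc H)$ which satisfies $d\Phi=\Phi\star\mathsf A$ and has expansion $e+\gamma$. There is a unique homomorphism $\rho:\Pi\to N(R)$ such that
\begin{align*}
\alpha^*\Phi=\rho(\alpha)\star\Phi\qquad\text{for every deck transformation }\alpha.
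\end{align*}
These constructions commute with homomorphisms $R\to R'$ and with restriction to a fiber of $\fx$.
\end{lm}

We call $\rho$ the \textbf{holonomy} of the $R$-point. It corresponds to a homomorphism $\mc F_m(\Pi)\to R$, which we write as $f\mapsto f(\rho)$.

\begin{proof}
Let $\ell\geq1$ bound the pole orders of the $A^{(i)}$. By \eqref{point}, the residue pairing with any entry of $(A^{(i)})_i$ is a $K$-linear map
\begin{align*}
H^1(\mc C,\mc O(-\ell S))=\mc K\Big/\Big(\mc O_\out+\bigoplus_iz^\ell K[[z]]\Big)\longrightarrow R.
\end{align*}
The source is free of finite rank, and by Serre duality its dual is $H^0(\mc C,\omega_{\mc C/\mc B}(\ell S))$. This gives $\mathsf A$.

The equation for $\Phi$ reads
\begin{align}\label{triangular}
d\Phi_{ac}=\mathsf A_{ac}+\sum_{a<b<c}\Phi_{ab}\theta_b\mathsf A_{bc}.
\end{align}
By \eqref{split} and induction on $c-a$, it has a unique solution with the same constant term as $e+\gamma$. The expansion of this solution equals $e+\gamma$, by the same induction in $R((z))[\log z]$.

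For a deck transformation $\alpha$, the function $\alpha^*\Phi$ is another solution. So $\alpha^*\Phi\star\Phi^{-1}$ has zero derivative, and it is an element $\rho(\alpha)\in N(R)$. Clearly $\rho$ is a homomorphism. The loop around $x_0$ acts on expansions by $\log z\mapsto\log z+2\pi\mathbf i$, which fixes $e+\gamma$. So $\rho$ is trivial on this loop and descends to $\Pi$. The last assertion follows from uniqueness.
\end{proof}

\begin{df}
A \textbf{field system} on a $(K\otimes\Lambda)$-module $Q$ is a tuple $(\gamma,A^{(0)},\dots,A^{(n)})$ of strictly upper triangular matrices which satisfies \eqref{point}, and whose entries are mutually supercommuting odd $(K\otimes\Lambda)$-linear maps $Q\to Q((z))$.
\end{df}

A field system makes $Q$ a module over the free supercommutative $(K\otimes\Lambda)$-algebra on the Laurent coefficients of its entries. Given finitely many homogeneous vectors of $Q$, let $R$ be the quotient of this algebra by their common annihilator. In $R$ the fields become Laurent series, and they form an $R$-point with some holonomy $\rho$. On the submodule generated by the given vectors, we let $f\in\mc F_m(\Pi)$ act as $f(\rho)$.

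By Lem. \ref{hol}, this action does not change when the set of vectors is enlarged. So $Q$ becomes an $\mc F_m(\Pi)$-module. The same lemma gives the following two properties.
\begin{enumerate}[label=(N\arabic*)]
\item An even $(K\otimes\Lambda)$-linear map that intertwines two field systems is $\mc F_m(\Pi)$-linear.
\item If $Q$ is an $R$-module and the fields act as multiplication by an $R$-point with holonomy $\rho$, then $f$ acts as multiplication by $f(\rho)$.
\end{enumerate}

From now on we take
\begin{align}
Q=(\Mbb\otimes K)/\fk a_\out(\Mbb\otimes K).
\end{align}
By Prop. \ref{currents}, the fields $\gamma(z)$ and $A^{(i)}(z)$ descend to a field system on $Q$. By \eqref{triangular} and \eqref{charge}, the element $X_{ab}(\alpha)$ acts on $Q$ as an operator of charge $2(b-a)-1$.

\subsection{The holonomy operators act on $E$ and are horizontal}

Since $\fk a_\out$ is an ideal of $\fk g_\out$, the algebra $\fk b_\out$ acts on $Q$, and $E=Q/\fk b_\out Q$.

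\begin{pp}\label{gauge}
The actions of $\mc F_m(\Pi)$ and $\fk b_\out$ on $Q$ supercommute. Hence $\mc F_m(\Pi)$ acts on $E$.
\end{pp}

\begin{proof}
Adjoin an odd variable $\tau$. Choose $F\in\mc O_\out$ and $j<l$. Let $\xi$ be the matrix whose only nonzero entry is $\xi_{jl}=\tau F$, and consider the even automorphism $U=1+\tau B_{lj}(F)$ of $Q[\tau]$. By \eqref{g1} and \eqref{g2}, $U$ intertwines the given field system with the one defined by
\begin{align}\label{gaugetr}
e+\gamma'=(e+\gamma)\star(e+\xi),\qquad A'=A+\partial\xi+A\star\xi-\xi\star A.
\end{align}

Suppose that $(\gamma,A)$ is an $R$-point with solution $\Phi$. Then \eqref{gaugetr} is an $R[\tau]$-point with solution $\Phi\star(e+\xi)$. Since $\xi$ is single-valued on $\mc C-S$, the two points have the same holonomy. By (N2), the two field systems define the same action of $\mc F_m(\Pi)$ on $Q[\tau]$. By (N1), $U$ commutes with this action.
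\end{proof}

\begin{pp}\label{horizontal}
For each $f\in\mc F_m(\Pi)$ and each $t\in E$, we have $\nabla_{\fk y}(f\cdot t)=f\cdot\nabla_{\fk y}t$.
\end{pp}

\begin{proof}
Since $E$ is free, it suffices to check this at a point $b\in\mc B$. Let $\eps$ be even with $\eps^2=0$. Make $\Cbb[\eps]$ a $K$-algebra by $\kappa\mapsto\kappa(b)+\eps(\fk y\kappa)(b)$, and put $Q_\eps=Q\otimes_K\Cbb[\eps]$. A subscript $b$ denotes an object associated to the single surface $\fx_b$.

Step 1. Let $U=1+\eps\sum_iL^{(i)}(h_i|_b)$, acting on $\Mbb[\eps]$. If $t\in\Mbb\otimes K$ has image $t_\eps\in\Mbb[\eps]$, then \eqref{nabla} says that
\begin{align}\label{transport}
U^{-1}t_\eps=t(b)+\eps(\nabla_{\fk y}t)(b).
\end{align}
By \eqref{nablaa}, $U$ induces an isomorphism $Q_b[\eps]\to Q_\eps$. By \eqref{vir}, it intertwines the field system of $Q_b[\eps]$ with the following field system on $Q_\eps$, which is thus a field system for the single surface $\fx_b$:
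\begin{align}\label{flow}
\gamma'=\gamma+\eps h_0\partial\gamma,\qquad A'^{(i)}=A^{(i)}+\eps\partial(h_iA^{(i)}).
\end{align}

Step 2. We show that \eqref{flow} and the original field system of $Q_\eps$ define the same action of $\mc F_m(\Pi)$. Consider the map
\begin{align*}
\Xi:\mc H\to\mc H_b[\eps],\qquad F\mapsto(F+\eps\,\wtd{\fk y}F)|_b.
\end{align*}
It is a homomorphism of $K$-algebras. It commutes with deck transformations because $\wtd{\fk y}$ is single-valued. Since $\wtd{\fk y}$ lifts a vector field on $\mc B$, its Lie derivative acts on relative $1$-forms. This extends $\Xi$ to $\mc H^1$, compatibly with $d$, and the extension sends $\Omega_\out$ into $\Omega_{\out,b}[\eps]$.

Let $R$ be a $\Lambda[\eps]$-algebra, and let $(\gamma,A)$ be an $R$-point for the family $\fx$, with associated $\mathsf A$ and $\Phi$. Since $\wtd{\fk y}=\fk y+h_i\partial_{\eta_i}$ near $x_i$, the expansions of $\Xi(\mathsf A)$ and $\Xi(\Phi)$ are given by \eqref{flow}. So $\Xi(\Phi)$ is the solution associated to the $R$-point \eqref{flow} for $\fx_b$. As $\Xi$ commutes with deck transformations, the two points have the same holonomy. Now apply (N2).

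By (N1), the map $U:Q_b[\eps]\to Q_\eps$ is therefore $\mc F_m(\Pi)$-linear. The proposition follows from \eqref{transport}.
\end{proof}

\subsection{$E$ is free of rank one over $\mc F_m(\Pi)$}

Let $v_1,\dots,v_g$ be as in Prop. \ref{PBW}. Fix any order of the factors below, and let $s\in E$ be the class of
\begin{align}
\prod_{a<b}\prod_{j=1}^gB_{ba}(v_j)\cdot w_0.
\end{align}

\begin{pp}\label{rankone}
The map $\mc F_m(\Pi)\otimes K\to E$ defined by $f\mapsto f\cdot s$ is an isomorphism.
\end{pp}

\begin{proof}
Both sides are free $K$-modules of rank $2^{m+rk}$, so we may assume that $\mc B$ is a point. Write $C=\mc C$. By Nakayama's lemma, it suffices to prove the claim modulo $\Lambda_+$. We denote this reduction by a bar.

The algebra $\overline{\mc F}_m(\Pi)$ is the exterior algebra of the $rk$-dimensional space $W$ spanned by the $X_{ab}(\alpha)$. Every nonzero ideal of it contains $\bigwedge^{rk}W$, and $\dim\overline E=2^{rk}$. So it suffices to find $rk$ elements of $W$ whose product does not kill $\overline s$.

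Step 1. Modulo $\Lambda_+$ the product $\star$ vanishes on $\fk n$. Hence $X_{ab}(\alpha)$ acts as the period $\oint_\alpha\mathsf A_{ab}$.

By Serre duality, the residue pairing identifies $\mc K/\mc O_\out$ with the full dual of $\Omega_\out$. Let $H\subset\mc K$ be the annihilator of $d\mc O_\out$. Since $\Omega_\out/d\mc O_\out=H^1(C-S,\Cbb)$, the elements of $H$ give exactly the linear combinations of period functionals. So for $u\in H$, the operator $A_{ab}(u)$ acts on $\overline Q$ as an element of $W$.

Step 2. A form in $H^0(C,\omega_C(D))$ whose periods all vanish is exact. Its primitive has no poles, so the form is zero. Hence $H$ maps onto
\begin{align*}
H^0(C,\omega_C(D))^*=H^1(C,\mc O(-D)).
\end{align*}
We may therefore choose the elements $u_{g+1},\dots,u_k$ of Prop. \ref{PBW} in $H$.

The dual of $H^1(C,\mc O(-x_0))$ is $H^0(C,\omega_C(x_0))=H^0(C,\omega_C)$. Let $\nu_1,\dots,\nu_g$ be its basis dual to $v_1,\dots,v_g$. For $j\leq g$, let $u_j\in\mc K$ be the tuple of local primitives of $\nu_j$ that vanish at the marked points. Then $u_j\in H$ by integration by parts and the residue theorem. Also $u_j\in\mc K_{\fk a}$, so $A_{ab}(u_j)w_0=0$. By \eqref{SF},
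\begin{align*}
[B_{ba}(v_i),A_{ab}(u_j)]=-\delta_{ij}\qquad(1\leq i,j\leq g).
\end{align*}

Step 3. By Step 2, the operators $A_{ab}(u_j)$ with $j\leq g$ remove the factors of $\overline s$ one at a time. Hence
\begin{align*}
\prod_{a<b}\prod_{j=1}^kA_{ab}(u_j)\cdot\overline s=\pm\prod_{a<b}\prod_{j=g+1}^kA_{ab}(u_j)\cdot\overline w_0.
\end{align*}
The right-hand side is nonzero in $\overline E$ by Prop. \ref{PBW}. By Step 1, the operator on the left is a product of $rk$ elements of $W$.
\end{proof}

\begin{proof}[\textbf{Proof of Thm. \ref{RH}}]
The assertions about $\Vbb_m$ and $\Mbb_n$ were proved in Prop. \ref{C2} and Sec. \ref{modules}.

Grade $\mc F_m(\Pi)$ by giving $\theta_j$ charge $1$ and $X_{ab}(\alpha)$ charge $2(b-a)-1$. All its generators then have positive charge, and its action on $E$ respects the charge. The vector $s$ is homogeneous. So by Prop. \ref{rankone}, the part of $E$ of lowest charge is $Ks$. This description involves no choices, and hence these parts glue to a line bundle $\scr L$ over an arbitrary base. It is preserved by $\nabla$, because $\nabla$ preserves the charge.

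By Prop. \ref{rankone}, the action map from $\underline{\mc F}_m\otimes\scr L$ to the sheaf defined by $E$ is an isomorphism. It is horizontal by Prop. \ref{horizontal}. Composing its inverse with the horizontal surjection of Prop. \ref{quotient} gives \eqref{RHmap}.
\end{proof}

\section{Representations of mapping class groups}\label{ch4}

We use the notation of Sec. \ref{introuniv}. By a theorem of Magnus \cite[Ch. 5]{MKS}, we have $\Pi\cap(1+J^m)=\Pi_m$, and the products
\begin{align}\label{words}
(\alpha_{s_1}-1)\cdots(\alpha_{s_l}-1)\qquad(1\leq l\leq m-1)
\end{align}
form a basis of $J/J^m$. In this basis, $\Aut(\Pi)$ acts by integer matrices.

\subsection{The truncated group ring embeds into $\mc F_m(\Pi)$}

\begin{lm}\label{embed}
There are $\Aut(\Pi)$-equivariant injections
\begin{align*}
\Lambda\oplus J/J^m\hookrightarrow\mc F_m(\Pi),\qquad\mc F_m(\Pi)^{\otimes l}\hookrightarrow\mc F_{lm}(\Pi)\quad(l\geq1),
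\end{align*}
where $\Aut(\Pi)$ acts trivially on $\Lambda$.
\end{lm}

\begin{proof}
The universal homomorphism extends linearly to $\Cbb\Pi$. It sends $J$ multiplicatively into $\fk n(\mc F_m(\Pi))$, and so it kills $J^m$. Taking the $(1,m)$ entry gives an equivariant map $J/J^m\to\mc F_m(\Pi)$. It sends \eqref{words} to
\begin{align*}
\sum_{1=i_0<i_1<\cdots<i_l=m}X_{i_0i_1}(\alpha_{s_1})\,\theta_{i_1}\,X_{i_1i_2}(\alpha_{s_2})\cdots\theta_{i_{l-1}}X_{i_{l-1}i_l}(\alpha_{s_l}).
\end{align*}
The sum is non-empty because $l\leq m-1$. Each summand is a product of distinct Grassmann generators, and it determines both $(i_0,\dots,i_l)$ and $(s_1,\dots,s_l)$. So the images of the basis \eqref{words} are linearly independent modulo $\Lambda$.

For the second map, divide an $lm\times lm$ matrix into blocks of size $m$. For upper triangular matrices, a diagonal block of $X\star X'$ depends only on the corresponding blocks of $X$, $X'$ and $\Theta$. So the entries of the $l$ diagonal blocks, together with $\theta_1,\dots,\theta_{lm}$, generate an invariant subalgebra of $\mc F_{lm}(\Pi)$ isomorphic to $\mc F_m(\Pi)^{\otimes l}$.
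\end{proof}

\begin{proof}[\textbf{Proof of Thm. \ref{kernel}}]
The linear and projective kernels agree, because $1\in\mc F_m(\Pi)$ is fixed. The universal homomorphism factors through $\Pi/\Pi_m$. So a mapping class acting trivially on $\Pi/\Pi_m$ acts trivially on $\mc F_m(\Pi)$.

Conversely, suppose that $\varphi$ acts trivially on $\mc F_m(\Pi)$. By Lem. \ref{embed}, we have $\varphi(\alpha)-\alpha\in J^m$ for all $\alpha\in\Pi$. Hence $\varphi(\alpha)\alpha^{-1}\in\Pi\cap(1+J^m)=\Pi_m$.
\end{proof}

\subsection{Proof of universality}

For parts (a) and (b) of Thm. \ref{univ} we need two results from the literature.

\begin{thm}[\cite{HM,Dar}]\label{braid}
Let a pure braid group $P$ act on the free group $\Pi$ by the Artin representation. The kernel of $P\to\Aut(\Pi/\Pi_{d+1})$ is the $d$-th term of the lower central series of $P$.
\end{thm}

Suppose that $\Sigma$ has genus $g\geq3$ and one boundary component. Let $\mc G$ be the completion of $\Gamma(\Sigma)$ relative to $\mathrm{Sp}_{2g}$, taken over $\Cbb$ \cite{Hai}. It is the inverse limit of all extensions of $\mathrm{Sp}_{2g}$ by unipotent groups into which $\Gamma(\Sigma)$ lifts with Zariski dense image. Let $\fk u$ be the Lie algebra of its prounipotent radical, and let $\fk u=\fk u_1\supset\fk u_2\supset\cdots$ be the lower central series. The group $\mc G$ acts on each $J/J^m$, and $\fk u_j$ raises the $J$-adic filtration by $j$.

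\begin{thm}[{\cite[Cor. 7]{NW}}, with \cite{Joh,Hai} for $j\leq2$]\label{NW}
If $g\geq3j$, the Johnson homomorphism $\fk u_j/\fk u_{j+1}\to\Hom(J/J^2,J^{j+1}/J^{j+2})$ is injective.
\end{thm}

The proof in \cite{NW} builds on \cite{KRW,FNW}.

\begin{proof}[\textbf{Proof of Thm. \ref{univ}}]
Step 1. Let $\varrho$ be an algebraic representation of $G_m\subset\mathrm{GL}(T)$, where $T=J/J^m$. Its dual $\varrho^*$ is a subquotient of a finite direct sum of representations $T^{\otimes p}\otimes(T^*)^{\otimes q}$. Since $\Gamma(\Sigma)$ acts on $T$ by integer matrices, we have $\det^2=1$ on $G_m$. So $T^*\simeq\bigwedge^{\dim T-1}T\otimes\det T$ embeds into a tensor power of $T$.

Any finite direct sum of tensor powers of $T$ embeds into $(\Lambda\oplus T)^{\otimes l}$ for large $l$. By Lem. \ref{embed}, $\varrho^*$ is therefore a subquotient of $\mc F_{lm}(\Pi)$. Thus $\varrho$ occurs in the conformal blocks of $\Vbb_{lm}$. It remains to show that the representations in (a) and (b) are of Johnson type.

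Step 2. In case (a), the group $\Gamma(\Sigma)$ acts on $\Pi$ through its quotient $P$, the pure braid group. A unipotent representation of $P$ of dimension $d$ is trivial on the $d$-th term of the lower central series. By Thm. \ref{braid}, it factors through the image $\Delta$ of $P$ in $\mathrm{GL}(J/J^{d+1})$.

The group $\Delta$ consists of unitriangular integer matrices, so it is a lattice in its real Zariski closure. By Malcev's theorem \cite[Ch. II]{Rag}, every unipotent representation of $\Delta$ extends to an algebraic representation of $G_{d+1}$.

Step 3. Let $\varrho$ be as in (b). The Zariski closure of the image of $\Gamma(\Sigma)$ under $\varrho\oplus H_1(\Sigma,\Cbb)$ is an extension of $\mathrm{Sp}_{2g}$ by a group that acts trivially on the graded pieces of $\varrho$. So $\varrho$ extends to an algebraic representation of $\mc G$, and $\fk u_{d+1}$ acts as zero.

The action on $J/J^{d+2}$ gives a surjection $\mc G\to G_{d+2}$. Its kernel acts trivially on $J/J^2=H_1(\Sigma,\Cbb)$. So the kernel lies in the prounipotent radical, and in particular it is connected. By Thm. \ref{NW} for $j=1,\dots,d$, its Lie algebra is contained in $\fk u_{d+1}$. Hence $\varrho$ factors through $G_{d+2}$.
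\end{proof}

\end{document}
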